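\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
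\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{Spherical Shalika functionals on $\mathrm{PGU}_{2,2}$ and an interlacing identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F70, 22E50}
\keywords{Shalika model, Weil representation, Casselman--Shalika formula.}

\begin{document}

\begin{abstract}
Cauchi and Gutierrez Terradillos proved that a generic unramified representation of $\PGU_{2,2}$ over a $p$-adic field is a theta lift from $\PGSp_4^+$, that it has exactly one Shalika functional up to scalars, and that this functional obeys a Casselman--Shalika formula. We give a short proof of these results. Paired with the Weil representation, a spherical Shalika function becomes a Whittaker function on $\Sp_4$ whose values are finite sums of Shalika values over interlacing indices. Taking two differences inverts this relation and gives uniqueness and the formula together, on all double cosets and for every $p$.
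\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shalika periods on $\GU_{2,2}$ single out the representations that come from $\GSp_4$. Furusawa and Morimoto \cite{FM} tied them to the pole of the exterior square $L$-function, and Morimoto \cite{Mor} tied them to the theta correspondence for $(\GSp_4,\GSO_{4,2})$. To use these periods in an integral representation, one needs to know at almost every place that the local functional is unique and what its values on the spherical vector are. At split places this was done in \cite{JR,BFG,Sak}. At inert places it is the work of Cauchi and Gutierrez Terradillos \cite{CGT}. The purpose of this article is to give a simpler proof of both main theorems of \cite{CGT}.

\subsection{On the multiplicity of Shalika functionals}

Let $F$ be a finite extension of $\mathbf{Q}_p$, with uniformizer $\varpi$ and residue field of order $q$, and let $\PGU_{2,2}$ be attached to the unramified quadratic extension $E/F$. A Shalika functional on a representation $\Pi$ of $\PGU_{2,2}(F)$ is an element of $\Hom_S(\Pi,\chi_S)$, where $S$ and $\chi_S$ are recalled in \S\ref{ss:iso}.

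\begin{theorem}[Theorems \ref{thm:lift} and \ref{thm:exist}, Corollary \ref{cor:unique}]\label{thmA}
Let $\Pi$ be an irreducible, generic and unramified representation of $\PGU_{2,2}(F)$. Then $\dim\Hom_S(\Pi,\chi_S)=1$, and $\Pi$ is the small theta lift $\theta(\sigma)$ of a generic unramified representation $\sigma$ of $\PGSp_4^+(F)$.
\end{theorem}

This is \cite[Theorem 1.1]{CGT}; the existence of the functional and of $\sigma$ goes back to \cite{Mor}. The proof in \cite{CGT} uses Mackey theory for the eight orbits of $S$ on the flag variety, together with Morimoto's case by case computation of big and small theta lifts. The bound $\dim\leq 1$ is also known for ramified representations: Ge \cite[Theorem C]{Ge} recently obtained it from an analysis of invariant distributions. Moreover, $S$ is a Bessel subgroup of $\SO_{4,2}$, so the general multiplicity one theorems of \cite[\S15]{GGP} apply to it. We use none of these results. We construct the lift and the functional from a Tate integral in two variables, and uniqueness comes out of the explicit formula.

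\subsection{The formula and the interlacing identity}

Let $\Lambda\neq0$ be a Shalika functional on $\Pi$, let $\xi_0$ be a spherical vector, and put $\Sh(g)=\Lambda(g\xi_0)$. This function is determined by its values at certain torus elements $t_{n,m}$, with $n\in\Z$ and $m\geq0$, among which $t_{n,0}=g_n:=\diag(\varpi^nI_2,I_2)$. The representation $\sigma$ occurs in an unramified principal series of $\PGSp_4(F)$, whose Satake parameter we call $g_\chi\in\Sp_4(\C)$. Let $\beta_1>\beta_2$ be the two positive short roots of $\Sp_4(\C)$, let $\rho$ be half the sum of all positive roots, and let $\Alt$ be the alternating sum over the Weyl group.

\begin{theorem}[Theorem \ref{thm:formula} and \S\ref{ss:conseq}]\label{thmB}
We have $\Sh(1)\neq0$, and $\Sh(t_{n,m})=0$ if $n<m$. For $n\geq m\geq0$,
\[
\frac{\Sh(t_{n,m})}{\Sh(1)}=\frac{(-1)^{n+m}q^{-2n-m}}{1-q^{-1}}\cdot
\frac{\Alt\bigl(e^{\rho+n\beta_1+m\beta_2}(1+q^{-1}e^{-\beta_1})(1+q^{-1}e^{-\beta_2})\bigr)}{\Alt(e^{\rho})}(g_\chi).
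\]
\end{theorem}

The quotient is a Laurent polynomial, so $g_\chi$ may be singular. The case $m=0$, with $\Lambda$ scaled so that $\Sh(1)=(q-1)/(q+1)$, is \cite[Theorem 1.3]{CGT}. There it is proved by the method of \cite{Sak}, which needs uniqueness in advance, the convergence and rational continuation of a period integral, and two functional equations under intertwining operators.

We replace all of these steps by one finite identity. If $\ch_{i,j}$ is the character of $\Sp_4(\C)$ of highest weight $i\beta_1+j\beta_2$, then for $i\geq j\geq0$
\begin{equation}\label{eq:intro}
\sum_{i\geq n\geq j\geq m\geq0}q^{3n}\mu_m\,\Sh(t_{n,m})=(-q)^{i+j}\,\ch_{i,j}(g_\chi)\,\Sh(1),
\end{equation}
where the sum is over $n$ and $m$, $\mu_0=1$, and $\mu_m=q^{2m}(1-q^{-1})$ for $m\geq1$. The two sides are two evaluations of the Whittaker function on $\Sp_4(F)$ obtained by pairing $\Sh$ with the Weil representation. A difference in $i$ and a difference in $j$ isolate $\Sh(t_{n,m})$. In particular $\Sh(1)$ determines $\Lambda$, which is uniqueness.

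The results that we quote are collected in \S\ref{ss:weil} and \S\ref{ss:ps}. They are the formulas of the Schr\"odinger model, the Satake isomorphism, the Casselman--Shalika formula for Whittaker functions on $\Sp_4$, and two irreducibility criteria for principal series. Howe duality enters only through the definition of the small theta lift.

\subsection{Origins of the method}

The link between Whittaker coefficients of theta lifts and periods of this kind is classical; see \cite{GRS} and, for our pair, \cite[Proposition 6.6]{Mor}. Theorem \ref{thm:exist} is the usual argument for it. The idea of using this link to prove uniqueness appears in \cite{CGT}, where it is credited to Gan. The correspondence of Hecke operators in Proposition \ref{prop:hecke} is due to Howe \cite{Howe} and Rallis \cite{Ral}. We include a proof, which follows Rallis's plan of mapping to principal series (see also \cite{Liu}) and settles injectivity by a support argument in the spirit of Howe's. Unramified computations have been transported through the theta correspondence by Mao and Rallis \cite{MR} for orbital integrals, and by Gan and Wang \cite{GW} for the Plancherel densities of a family of models that includes the split form of ours. Our contribution is the identity \eqref{eq:intro} and its use to obtain uniqueness and the formula at once.

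\subsection{Structure of the article}

Section 2 fixes notation and moves the problem to an orthogonal group. Section 3 constructs the theta lift and the Shalika functional. Section 4 states the formula and deduces Theorems \ref{thmA} and \ref{thmB} from it, and Section 5 proves it. Section 6 recovers the unramified zeta integral of \cite{CGT} at inert places.

\section{Notation}

Let $\OO$ and $\OO_E$ be the rings of integers of $F$ and $E$, and let $\eta$ be the unramified quadratic character of $F^\times$. Fix an additive character $\psi$ of $F$ of conductor $\OO$, and give $\OO$ volume one. Parabolic induction is normalized.

\subsection{The orthogonal group}

Let $V=Fe_1\oplus Fe_2\oplus E\oplus Ff_2\oplus Ff_1$, with quadratic form
\[
Q(a_1e_1+a_2e_2+z+b_2f_2+b_1f_1)=a_1b_1+a_2b_2+z\bar z
\]
and bilinear form $(x,x')=Q(x+x')-Q(x)-Q(x')$. The lattice $L$ spanned by the $e_i$, the $f_i$ and $\OO_E$ is self-dual, also when $p=2$. Put $G=\SO(V)$ and let $K$ be the stabilizer of $L$ in $G$. Let $V_1=\{e_1,f_1\}^\perp$, and define $L_1,G_1,K_1$ in the same way for $V_1$. For $w\in V_1$, define $\nn(w)\in G$ by
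\[
e_1\mapsto e_1,\qquad x\mapsto x+(x,w)e_1\quad(x\in V_1),\qquad f_1\mapsto f_1-w-Q(w)e_1,
\]
and set $t_{n,m}=\diag(\varpi^n,\varpi^m,1_E,\varpi^{-m},\varpi^{-n})$.

\begin{lemma}\label{lem:orbits}
Primitive vectors of $L$ with the same value of $Q$ are conjugate under $K$. The same holds for $L_1$ and $K_1$.
\end{lemma}

\begin{proof}
Let $ae_1+x+bf_1$ be primitive, with $x\in L_1$. If neither $a$ nor $b$ is a unit, choose $w\in L_1$ with $(x,w)=1$; applying $\nn(w)$ makes $a$ a unit. The group $K$ contains the element that exchanges $e_1,f_1$ and conjugates $E$, and it rescales $e_1,f_1$ by inverse units. So we may assume $b=1$. Then $\nn(x)$ takes the vector to $a'e_1+f_1$, where $a'$ is its value of $Q$. The argument for $L_1$ is the same.
\end{proof}

Let $\tG=\GSO(V)$. For $u\in\OO_E^\times$, put $k_u=\diag(1,1,u,u\bar u,u\bar u)\in\tG$, which preserves $L$. The similitude factors of $V$ are the norms from $E$, that is $\varpi^{2\Z}\OO^\times$, and hence
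\begin{equation}\label{eq:sim}
\tG=F^\times\cdot G\cdot\{k_u\}.
\end{equation}

\subsection{The Shalika subgroup and the exceptional isomorphism}\label{ss:iso}

Let $J_2=\left(\begin{smallmatrix}&1\\1&\end{smallmatrix}\right)$ and define $\GU_{2,2}$ by the form $\left(\begin{smallmatrix}&J_2\\-J_2&\end{smallmatrix}\right)$. Fix $\delta\in\OO_E^\times$ with $\bar\delta=-\delta$. The Shalika subgroup consists of the products
\[
\begin{pmatrix}h&\\&\det(h)J_2{}^th^{-1}J_2\end{pmatrix}\begin{pmatrix}I_2&X\\&I_2\end{pmatrix},
\qquad h\in\GL_2(F),\quad X=\begin{pmatrix}\alpha&b\\c&\bar\alpha\end{pmatrix},\quad\alpha\in E,\ b,c\in F,
\]
and $\chi_S$ sends such a product to $\psi(\delta\alpha-\delta\bar\alpha)$. Other choices of $\psi$ and $\delta$ give characters conjugate to this one under the elements $\diag(aI_2,I_2)$.

Both $\PGU_{2,2}$ and $\mathrm{PGSO}(V)$ are adjoint, quasi-split of type ${}^2A_3={}^2D_3$, and split by $E$. So there is an isomorphism $\PGU_{2,2}(F)\simeq\tG/F^\times$ that respects the standard tori, Borel subgroups and hyperspecial subgroups (compare \cite[pp.~33--34]{Mor}). It takes the Siegel parabolic to the stabilizer of $Fe_1$. On each side, the Levi factor acts faithfully on the unipotent radical as the group of proper similitudes of a quadratic form, namely $\det X$ and $Q(w)$. Thus $X\mapsto w$ is a similitude matching the integral lattices, and $g_n$ corresponds to $t_{n,0}$, since both act by $\varpi^n$.

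The linear form $\delta\alpha-\delta\bar\alpha$ is the pairing, for the form $\det$, with $\diag(\bar\delta,\delta)$. Its stabilizer in the Levi factor is $\PGL_2(F)\simeq\SO_3(F)$. The character therefore becomes $\nn(w)\mapsto\psi((v,w))$ for some $v\in L_1$ with $Q(v)\in\OO^\times$, and $\PGL_2(F)$ becomes the stabilizer $G_v$ of $v$ in $G_1$. After conjugating by some $k_u$ and by an element of $K_1$, we may assume that $v=e_2+f_2$. From now on, then,
\[
S=G_v\ltimes\nn(V_1)=\{s\in G: se_1=e_1,\ sv=v+c(s)e_1\text{ for some }c(s)\in F\},\qquad\chi_S(s)=\psi(c(s)).
\]
Let $S_0$ be the stabilizer in $G$ of $x_0=(e_1,v)\in V^2$. It is unimodular, and $S=S_0\times\nn(Fv)$.

\subsection{The Weil representation}\label{ss:weil}

Let $H=\Sp_4(F)$ and $K'=\Sp_4(\OO)$. Write $\mm(a)=\diag(a,{}^ta^{-1})$ for $a\in\GL_2(F)$, and $\uu(b)=\left(\begin{smallmatrix}I_2&b\\&I_2\end{smallmatrix}\right)$ for $b$ symmetric. Put $u_c=\mm\left(\begin{smallmatrix}1&c\\&1\end{smallmatrix}\right)$ and $h_{i,j}=\mm(\diag(\varpi^i,\varpi^j))$. The elements $u_c\uu(b)$ form a maximal unipotent subgroup $U$, with generic character $\psi_U(u_c\uu(b))=\psi(c+b_{22})$.

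The Weil representation $\omega$ of $G\times H$ acts on $\phi\in C_c^\infty(V^2)$ by
\begin{gather*}
\omega(g)\phi(x)=\phi(g^{-1}x),\qquad\omega(\mm(a))\phi(x)=\eta(\det a)|\det a|^3\phi(xa),\\
\omega(\uu(b))\phi(x)=\psi\bigl(b_{11}Q(x_1)+b_{12}(x_1,x_2)+b_{22}Q(x_2)\bigr)\phi(x).
\end{gather*}
The Fourier transforms in $x_1$ and in $x_2$ are the actions of two elements of $K'$; the Weil index is $1$ because $L$ is self-dual and $Q(L)\subset\OO$. The function $\phi_0=\one_{L^2}$ is fixed by $K\times K'$.

Let $\tH=\GSp_4^+(F)$ be the group of symplectic similitudes whose factor is a norm from $E$, and let $k_u'=\diag(I_2,u\bar uI_2)$. The group $R\subset\tG\times\tH$ of pairs with equal similitude factors is generated by $G\times H$, the scalars $(z,z)$ and the pairs $(k_u,k_u')$. The standard extension of $\omega$ to $R$ \cite{Rob} lets $(z,z)$ act trivially and $(k_u,k_u')$ act by $\phi\mapsto\phi(k_u^{-1}\,\cdot\,)$.

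For irreducible representations $\Pi$ of $\tG/F^\times$ and $\sigma$ of $\tH/F^\times$, the statement $\Pi=\theta(\sigma)$ means that $\Hom_R(\omega,\Pi\boxtimes\sigma)\neq0$. Equivalently, $\Pi\boxtimes\sigma$ is a quotient of the representation of $\tG\times\tH$ compactly induced from $\omega$. The notation is justified by Howe duality, which says that $\Pi$ and $\sigma$ then determine each other \cite[Theorem 6.21]{Mor}.

\subsection{Principal series and Hecke algebras}\label{ss:ps}

For $y=(y_1,y_2)\in(\C^\times)^2$, let $\chi_i$ be the unramified character with $\chi_i(\varpi)=y_i$. Let $I_H(y)$ be the principal series of $H$ induced from $\chi_1\otimes\chi_2$. Let $I_G(y)$ be the principal series of $G$ induced from the character $\eta\chi_1^{-1}\otimes\eta\chi_2^{-1}$ of the stabilizer of the flag $Fe_1\subset Fe_1+Fe_2$. Extending the inducing characters trivially on $F^\times$, $k_u$ and $k_u'$, we regard these as representations of $\tH/F^\times$ and $\tG/F^\times$. Every unramified principal series of these groups arises in this way. In particular, $I_H(y)$ is the restriction to $\tH$ of the principal series $I(\chi)$ of $\PGSp_4(F)$ attached to $\chi=(\chi_1,\chi_2,\chi_0)$, where $\chi_0$ is unramified and $\chi_1\chi_2\chi_0^2=1$.

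Both Weyl groups are the group $\mathcal W$ of order eight that permutes and inverts the $y_i$. By the Satake isomorphism, each $P\in\C[y_1^{\pm1},y_2^{\pm1}]^{\mathcal W}$ defines Hecke operators $T_P$ for $(G,K)$ and $T_P'$ for $(H,K')$, which act by $P(y)$ on the spherical vectors of $I_G(y)$ and $I_H(y)$. As $-1\in\mathcal W$, the function $T_P$ is invariant under $g\mapsto g^{-1}$. For $i,j\in\Z$, put
\[
\ch_{i,j}(y)=\Alt\bigl(y_1^{i+3/2}y_2^{j+1/2}\bigr)\big/\Alt\bigl(y_1^{3/2}y_2^{1/2}\bigr).
\]
For $i\geq j\geq0$ these are the irreducible characters of $\SO_5(\C)=\Sp_4(\C)/\{\pm1\}$. Antisymmetry gives
\begin{equation}\label{eq:anti}
\ch_{j-1,j}=0,\qquad\ch_{i,-1}=-\ch_{i,0}.
\end{equation}
We shall use three known facts.

\begin{itemize}
\item[(F1)] \cite[Theorem 2.7]{Li} A generic unramified irreducible representation of the adjoint group $\tG/F^\times$ is a full principal series $I_G(y)$.
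\item[(F2)] \cite{ST} The representation $I(\chi)$ is irreducible if
\begin{equation}\label{eq:reg}
q^{\pm1}\notin\{y_1,\ y_2,\ y_1y_2,\ y_1/y_2\}.
\end{equation}
\item[(F3)] \cite[Theorem 5.4]{CS} There is a $\psi_U$-Whittaker functional $\lambda_y$ on $I_H(y)$ whose spherical Whittaker function takes the value $\zeta(y)q^{-2i-j}\ch_{i,j}(y)$ at $h_{i,j}$ for $i\geq j\geq0$. Here $\zeta(y)=\prod(1-q^{-1}a)$, with $a$ running over the four numbers listed in \eqref{eq:reg}.
\end{itemize}

Note that \eqref{eq:reg} holds whenever $I_G(y)$ is irreducible. Indeed, if it fails, some Weyl translate of $y$ has $y_1/y_2=q^{\pm1}$ or $y_2^2=q^{\pm2}$. The principal series of the Levi subgroup of type $\GL_2(F)$, respectively $\GL_2(E)$, is then already reducible.

\section{On the theta lift and the existence of Shalika functionals}

\subsection{A Tate integral}

For $\phi\in\omega$, define $J_\phi\in C_c^\infty(F^2)$ and $Z_y(\phi)$ by
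\[
J_\phi(a,b)=\int_F\phi(ae_1,be_2+ce_1)\,dc,\qquad
Z_y(\phi)=\int_{F^2}J_\phi(a,b)\,\eta\chi_1^{-1}(a)\,\eta\chi_2^{-1}(b)\,da\,db.
\]
The measures are additive, so $Z_y(\phi)$ converges absolutely if $|y_1|,|y_2|\geq1$.

\begin{proposition}\label{prop:tate}
Let $|y_1|,|y_2|\geq1$. The formula $\Theta_y\phi(g,h)=Z_y(\omega(g,h)\phi)$ defines an $R$-map $\Theta_y:\omega\to I_G(y)\boxtimes I_H(y)$, and $\Theta_y\phi_0$ is a non-zero spherical vector.
\end{proposition}

\begin{proof}
The function $J_\phi$ is unchanged by the unipotent radicals of the two Borel subgroups, which at most translate $c$. It is also unchanged by $\SO(E)$ and by the pairs $(k_u,k_u')$. The diagonal element of $G$ with eigenvalues $t_1,t_2$ on $e_1,e_2$, and the element $\mm(\diag(t_1,t_2))$ of $H$, replace it respectively by
\[
|t_1|\,J_\phi(a/t_1,b/t_2)\qquad\text{and}\qquad\eta(t_1t_2)|t_1|^3|t_2|^2J_\phi(t_1a,t_2b).
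\]
So they multiply $Z_y(\phi)$ by $|t_1^2t_2|\,\eta\chi_1^{-1}(t_1)\eta\chi_2^{-1}(t_2)$ and by $|t_1^2t_2|\,\chi_1(t_1)\chi_2(t_2)$. In both groups $|t_1^2t_2|$ is the square root of the modulus character, which proves the first claim. Finally $J_{\phi_0}=\one_{\OO^2}$, so $Z_y(\phi_0)=\prod_i(1-q^{-1})/(1+q^{-1}y_i^{-1})\neq0$.
\end{proof}

For the rest of this section, $\Pi$ is irreducible, generic and unramified. By (F1) we have $\Pi=I_G(y)$, so \eqref{eq:reg} holds and $\zeta(y)\neq0$. Moving $y$ by $\mathcal W$, we assume $|y_1|,|y_2|\geq1$.

\begin{theorem}\label{thm:lift}
The spherical constituent $\sigma$ of the representation $I_H(y)$ of $\tH$ is generic, and $\Pi=\theta(\sigma)$.
\end{theorem}

\begin{proof}
By (F2), $I_H(y)$ is the restriction of an irreducible representation to a subgroup of index two, so $\sigma$ is a direct summand. It is generic because $\lambda_y$ does not vanish on the spherical vector. The composite of $\Theta_y$ with the projection to $\Pi\boxtimes\sigma$ is non-zero on $\phi_0$.
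\end{proof}

\subsection{From Whittaker functionals to Shalika functionals}

Consider
\[
\Sigma=\{x\in V^2:Q(x_1)=(x_1,x_2)=0,\ Q(x_2)=1\},\qquad\Sigma^\circ=\{x\in\Sigma:x_1\neq0\}.
\]
By Witt's theorem, $g\mapsto g^{-1}x_0$ identifies $S_0\backslash G$ with $\Sigma^\circ$. If $s\in S$ and $c=c(s)$, then $(\omega(u_c)\phi)(g^{-1}x_0)=\phi(g^{-1}sx_0)$. Hence, for any function $f$ on $S_0\backslash G$ for which the integrals converge,
\begin{equation}\label{eq:swap}
\int_{S_0\backslash G}f(g)\,(\omega(u_c)\phi)(g^{-1}x_0)\,dg=\int_{S_0\backslash G}f(sg)\,\phi(g^{-1}x_0)\,dg.
\end{equation}

\begin{theorem}\label{thm:exist}
We have $\Hom_S(\Pi,\chi_S)\neq0$.
\end{theorem}

\begin{proof}
The $G$-map $\ell=(1\otimes\lambda_y)\circ\Theta_y:\omega\to\Pi$ is $\psi_U$-equivariant, and $\ell(\phi_0)\neq0$. If $\phi$ vanishes on $\Sigma$, the average of $\psi(-b_{22})\omega(\uu(b))\phi$ over a large lattice of matrices $b$ is zero, so $\ell(\phi)=0$. Thus $\ell$ factors through $C_c^\infty(\Sigma)$. It is non-zero on $C_c^\infty(\Sigma^\circ)$, because $\phi_0-\omega(u_c)\phi_0$ vanishes where $x_1=0$ and has image $(1-\psi(c))\ell(\phi_0)$.

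Since $-1\in\mathcal W$, the representation $\Pi$ is self-dual. By Frobenius reciprocity, there is a non-zero $S_0$-invariant functional $\Lambda$ on $\Pi$ such that
\[
\langle\ell(\phi),\xi\rangle=\int_{S_0\backslash G}\Lambda(g\xi)\,\phi(g^{-1}x_0)\,dg\qquad(\phi\in C_c^\infty(\Sigma^\circ),\ \xi\in\Pi).
\]
Comparing \eqref{eq:swap} with $\ell(\omega(u_c)\phi)=\psi(c)\ell(\phi)$, we get $\Lambda(s\xi)=\chi_S(s)\Lambda(\xi)$.
\end{proof}

\section{The Casselman--Shalika formula and uniqueness}

\subsection{Double cosets and the statement}

We normalize the invariant measure on $S\backslash G$ so that the image of $K$ has volume one.

\begin{lemma}\label{lem:cosets}
The group $G$ is the disjoint union of the sets $St_{n,m}K$ with $n\in\Z$ and $m\geq0$. The image of $St_{n,m}K$ in $S\backslash G$ has volume $q^{4n}\mu_m$, where $\mu_0=1$ and $\mu_m=q^{2m}(1-q^{-1})$ for $m\geq1$.
\end{lemma}

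\begin{proof}
By the Iwasawa decomposition, $G=\bigsqcup_n\nn(V_1)G_1t_{n,0}K$, and the modulus character contributes the factor $q^{4n}$. It remains to decompose $G_v\backslash G_1$ under $K_1$. The map $g\mapsto g^{-1}v$ identifies this space with the quadric $Q=1$ in $V_1$. By Lemma \ref{lem:orbits}, the orbits are the sets
\[
Y_m=\varpi^{-m}\{x\in L_1\text{ primitive}:Q(x)=\varpi^{2m}\},\qquad m\geq0,
\]
and $Y_m$ contains $t_{0,m}^{-1}v=\varpi^{-m}e_2+\varpi^mf_2$. The invariant measure $|dx/dQ|$ is homogeneous of degree two, and $dQ$ is non-zero modulo $\varpi$ at primitive vectors. So $Y_m$ has measure $q^{2m-3}$ times the number of non-zero $x\in L_1/\varpi L_1$ with $Q(x)\equiv\varpi^{2m}$. For the form $ab+z\bar z$, this number is $q(q^2+1)$ if $m=0$ and $(q-1)(q^2+1)$ if $m\geq1$.
\end{proof}

Let $y\in(\C^\times)^2$ be arbitrary. A \emph{spherical Shalika function of parameter $y$} is a function $f$ on $G$ such that $f(sgk)=\chi_S(s)f(g)$ for $s\in S$ and $k\in K$, and $T_Pf=P(y)f$ for all $P$. Here $T_P$ acts by right translations.

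\begin{theorem}\label{thm:formula}
Let $f$ be a spherical Shalika function of parameter $y$, and let $m\geq0$. If $n<m$, then $f(t_{n,m})=0$. If $n\geq m$, then
\[
f(t_{n,m})=\frac{(-1)^{n+m}q^{-2n-m}}{1-q^{-1}}\bigl(\ch_{n,m}+q^{-1}\ch_{n-1,m}+q^{-1}\ch_{n,m-1}+q^{-2}\ch_{n-1,m-1}\bigr)(y)\,f(1).
\]
\end{theorem}

\subsection{Deduction of the main theorems}\label{ss:conseq}

\begin{corollary}\label{cor:unique}
Let $\Pi$ be any irreducible unramified representation of $\tG/F^\times$, with spherical vector $\xi_0$. Then $\Lambda\mapsto\Lambda(\xi_0)$ is injective on $\Hom_S(\Pi,\chi_S)$.
\end{corollary}

\begin{proof}
The representation $\Pi$ is a constituent of some $I_G(y)$, so $g\mapsto\Lambda(g\xi_0)$ is a spherical Shalika function of parameter $y$. If it vanishes at $1$, it vanishes on $G$ by Lemma \ref{lem:cosets} and Theorem \ref{thm:formula}. By \eqref{eq:sim}, the $G$-translates of $\xi_0$ span $\Pi$.
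\end{proof}

Together with Theorems \ref{thm:lift} and \ref{thm:exist}, this proves Theorem \ref{thmA}. For Theorem \ref{thmB}, recall that $\sigma$ occurs in $I(\chi)$, whose Satake parameter is
\[
g_\chi=\diag(\chi_1\chi_2\chi_0,\ \chi_1\chi_0,\ \chi_2\chi_0,\ \chi_0)(\varpi)\in\Sp_4(\C).
\]
We have $e^{\beta_i}(g_\chi)=y_i$ and $\rho=\frac32\beta_1+\frac12\beta_2$. Expanding the product in Theorem \ref{thmB} therefore gives the four terms of Theorem \ref{thm:formula}, and $\Sh(1)\neq0$ by Corollary \ref{cor:unique}.

\section{Proof of Theorem \ref{thm:formula}}

\subsection{First step: the two Hecke algebras agree on the Weil representation}

\begin{lemma}\label{lem:support}
Let $(V',L')$ be $(V,L)$ or $(V_1,L_1)$. Let $\Phi\neq0$ be a locally constant, compactly supported function on $V'$ with values in a complex vector space. Suppose that $\Phi$ is its own Fourier transform and is supported where $Q\in\OO$. Let $r$ be the least integer such that $\Phi$ is supported in $\varpi^{-r}L'$. Then $\Phi$ is $\varpi^rL'$-periodic, and $\Phi(\varpi^{-r}e)\neq0$ for some primitive isotropic $e\in L'$.
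\end{lemma}

\begin{proof}
Periodicity is the Fourier dual of the support condition, and it forces $r\geq0$. If $r=0$, then $\Phi$ is a non-zero constant on $L'$. If $r>0$, take a primitive $x$ with $\Phi(\varpi^{-r}x)\neq0$, and $x'\in L'$ with $(x,x')=1$. Since $Q(x)\in\varpi^{2r}\OO$, Hensel's lemma gives a root $t\in\varpi^{2r}\OO$ of $Q(x+tx')=Q(x)+t+t^2Q(x')$. By periodicity, $e=x+tx'$ has the required property.
\end{proof}

\begin{lemma}\label{lem:inj}
If $\phi\in\omega$ is non-zero and fixed by $K\times K'$, then $J_\phi(\varpi^i,\varpi^j)\neq0$ for some $i,j\in\Z$.
\end{lemma}

\begin{proof}
Invariance under $K'$ shows that $\phi$ is supported where $Q(x_1)$, $Q(x_2)$ and $(x_1,x_2)$ are integral. It also shows that $\phi$ is unchanged by exchanging $x_1$ and $x_2$, by translating $x_2$ by $\OO x_1$, and by either partial Fourier transform.

Apply Lemma \ref{lem:support} to $x_1\mapsto\phi(x_1,\cdot\,)$. By Lemma \ref{lem:orbits} we may take $e=e_1$, so that $\Phi=\phi(\varpi^{-r}e_1,\cdot\,)$ is non-zero. By the symmetry of $\phi$, the function $\Phi$ is supported in $\varpi^{-r}L$ and is $\varpi^rL$-periodic. It is also supported where $(x_2,e_1)\in\varpi^r\OO$, and is $\varpi^{-r}\OO e_1$-periodic. Hence
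\[
\Phi(ae_1+w+bf_1)=\one_{\varpi^{-r}\OO}(a)\,\Phi(w)\,\one_{\varpi^r\OO}(b)\qquad(w\in V_1).
\]
The lattice $\varpi^{-r}\OO e_1+\varpi^r\OO f_1$ is self-dual, so $\Phi|_{V_1}$ is its own Fourier transform. Lemmas \ref{lem:support} and \ref{lem:orbits}, now for $V_1$, give an $r'$ with $\Phi(\varpi^{-r'}e_2)\neq0$. Then $J_\phi(\varpi^{-r},\varpi^{-r'})=q^r\Phi(\varpi^{-r'}e_2)\neq0$.
\end{proof}

\begin{proposition}[Howe, Rallis]\label{prop:hecke}
We have $\omega(T_P)\phi_0=\omega(T_P')\phi_0$ for all $P$.
\end{proposition}

\begin{proof}
Let $\phi$ be the difference of the two sides. Both operators act by $P(y)$ on $\Theta_y\phi_0$, so $Z_y(\phi)=0$ whenever $|y_1|=|y_2|=1$. As $J_\phi$ is invariant under $(\OO^\times)^2$, this says that the absolutely convergent Fourier series $\sum_{i,j}J_\phi(\varpi^i,\varpi^j)(-qy_1)^{-i}(-qy_2)^{-j}$ vanishes. Its coefficients are then zero, and $\phi=0$ by Lemma \ref{lem:inj}.
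\end{proof}

\subsection{Second step: Whittaker values as Hecke operators}

The following form of (F3) is well known; see \cite{FGKV}.

\begin{lemma}\label{lem:whit}
Let $W$ be a function on $H$ with $W(uhk)=\psi_U(u)W(h)$ for $u\in U$ and $k\in K'$. For $i\geq j\geq0$ and $P=\ch_{i,j}$, we have $(T_P'W)(1)=q^{2i+j}W(h_{i,j})$.
\end{lemma}

\begin{proof}
Such a function is supported on the cosets $Uh_{k,l}K'$ with $k\geq l\geq0$. So $(T_P'W)(1)$ is a finite sum $\sum_{k\geq l\geq0}c_{k,l}\,q^{2k+l}W(h_{k,l})$, with constants $c_{k,l}$ that do not depend on $W$. Taking for $W$ the functions of (F3), we find $\ch_{i,j}(y)=\sum c_{k,l}\ch_{k,l}(y)$ whenever $\zeta(y)\neq0$. The claim follows from the linear independence of characters.
\end{proof}

\subsection{Third step: the interlacing identity}

Let $f$ be a spherical Shalika function of parameter $y$. For $c\in\OO$, the element $\nn(cf_2)$ lies in $K$, and $t_{n,m}\nn(cf_2)=\nn(c\varpi^{n-m}f_2)t_{n,m}$. Hence $f(t_{n,m})=\psi(c\varpi^{n-m})f(t_{n,m})$, and so $f(t_{n,m})=0$ if $n<m$.

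In particular, as a function on $S_0\backslash G\simeq\Sigma^\circ$, $f$ is supported on $\{x\in\Sigma:x_1\notin\varpi L\}$, which is closed in $V^2$. For every $\phi\in\omega$, the integrand in
\[
D(\phi)=\int_{S_0\backslash G}f(g)\,\phi(g^{-1}x_0)\,dg
=\int_{S\backslash G}f(g)\int_F\psi(c)\,\phi\bigl(g^{-1}e_1,\,g^{-1}(v-ce_1)\bigr)\,dc\,dg
\]
therefore has compact support; the second expression fixes the measure on $S_0\backslash G$. The functional $D$ is $\psi_U$-equivariant: for $\uu(b)$ this is the definition of $\Sigma$, and for $u_c$ it is \eqref{eq:swap}. Since $T_P$ is invariant under inversion, we also have $D(\omega(T_P)\phi)=P(y)D(\phi)$.

Put $W(h)=D(\omega(h)\phi_0)$. We compute $W(h_{i,j})$, for $i\geq j\geq0$, in two ways. First, for $\phi=\omega(h_{i,j})\phi_0$ and $g=t_{n,m}$, the inner integral above is
\[
(-q^{-3})^{i+j}\int_F\psi(c)\,\one_L(\varpi^{i-n}e_1)\,\one_L\bigl(\varpi^{j-m}e_2+\varpi^{j+m}f_2-c\varpi^{j-n}e_1\bigr)\,dc.
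\]
The integrand vanishes unless $i\geq n$, $j\geq m$ and $c\in\varpi^{n-j}\OO$. The integral of $\psi$ over $\varpi^{n-j}\OO$ is $q^{j-n}$ if $n\geq j$, and zero otherwise. By Lemma \ref{lem:cosets},
\[
W(h_{i,j})=(-1)^{i+j}q^{-3i-2j}\sum_{n=j}^{i}\sum_{m=0}^{j}q^{3n}\mu_mf(t_{n,m}),
\]
and in particular $W(1)=f(1)$. Second, with $P=\ch_{i,j}$, Lemma \ref{lem:whit} and Proposition \ref{prop:hecke} give
\[
q^{2i+j}W(h_{i,j})=D(\omega(T_P')\phi_0)=D(\omega(T_P)\phi_0)=\ch_{i,j}(y)f(1).
\]
Comparing the two, we obtain the identity \eqref{eq:intro}:
\begin{equation}\label{eq:interlace}
\sum_{n=j}^{i}\sum_{m=0}^{j}q^{3n}\mu_mf(t_{n,m})=(-q)^{i+j}\ch_{i,j}(y)f(1).
\end{equation}

By \eqref{eq:anti} it also holds for $i=j-1$, when both sides are zero. Subtracting the case $i=n-1$ of \eqref{eq:interlace} from the case $i=n$, we get, for $n\geq j\geq0$,
\begin{equation}\label{eq:diff}
q^{3n}\sum_{m=0}^{j}\mu_mf(t_{n,m})=(-q)^{n+j}\bigl(\ch_{n,j}+q^{-1}\ch_{n-1,j}\bigr)(y)f(1).
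\end{equation}
For $m\geq1$, subtract the case $j=m-1$ of \eqref{eq:diff} from the case $j=m$ and divide by $q^{3n}\mu_m$. The result is the formula of Theorem \ref{thm:formula}. The case $j=0$ of \eqref{eq:diff} reads
\begin{equation}\label{eq:m0}
f(t_{n,0})=(-1)^nq^{-2n}\bigl(\ch_{n,0}+q^{-1}\ch_{n-1,0}\bigr)(y)f(1),
\end{equation}
which by \eqref{eq:anti} is the formula for $m=0$. \qed

\section{An application to the standard \texorpdfstring{$L$}{L}-factor}

At an unramified inert place, the Iwasawa decomposition turns the local zeta integral of \cite[\S6.1]{CGT} into the series
\[
\mathcal J(s)=\zeta_F(s+1)\zeta_F(2s)\sum_{n\geq0}q^{n(2-s)}\Sh(g_n),\qquad\zeta_F(s)=(1-q^{-s})^{-1}.
\]
The following is the inert case of \cite[Theorem 1.4]{CGT}, with the normalization made explicit. We write $\mathrm{std}$ for the five-dimensional representation of $\Sp_4(\C)$.

\begin{corollary}
If $\Sh(1)=1$ and $\mathrm{Re}(s)$ is large, then $\mathcal J(s)=L(s,\sigma,\mathrm{std}\otimes\eta)$.
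\end{corollary}

\begin{proof}
The character $\ch_{n,0}$ is that of the harmonic polynomials of degree $n$ in five variables, so $\sum_{n\geq0}\ch_{n,0}(y)X^n=(1-X^2)\det(1-X\,\mathrm{std}(g_\chi))^{-1}$. Take $X=-q^{-s}$. By \eqref{eq:m0}, the sum in $\mathcal J(s)$ equals $(1-q^{-s-1})(1-q^{-2s})\det(1+q^{-s}\mathrm{std}(g_\chi))^{-1}$.
\end{proof}

\end{document}
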